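\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\eps}{\varepsilon}\newcommand{\E}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\title[Nanopterons in polyatomic lattices]{Nanopterons in polyatomic FPUT lattices\\ via spatial dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct exact traveling waves in Fermi--Pasta--Ulam--Tsingou (FPUT) lattices whose masses and springs repeat with an arbitrary period. Each wave consists of one Korteweg--de Vries (KdV) pulse and exponentially small quasi-periodic ripples, and it is defined on the whole line. Such nanopterons were previously known for lattices of period two with a reflection symmetry. We assume no symmetry. The only condition on the linear lattice holds for all dimers, for all rational data, and on an open dense set. All near-sonic speeds occur if the period is two or the springs are identical. In the other cases we exclude a set of speeds of exponentially small measure. The proof treats the co-moving coordinate as an evolution variable, finds invariant tori on a Hamiltonian center manifold, and connects each torus to itself by a variational argument. The nondegeneracy needed in KAM theory is derived from the Ax--Schanuel theorem.
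\end{abstract}

\maketitle

\section{Introduction}

Long waves in a chain of particles coupled by nonlinear springs are described by the KdV equation. Whether the KdV soliton corresponds to an exact traveling wave depends on the structure of the chain.

In a homogeneous chain, it persists as a solitary wave \cite{FP,Iooss}. In a chain with periodically varying masses and springs, the KdV approximation remains valid on long finite time intervals \cite{CCPS,GMWZ}, but the soliton is in resonance with optical Bloch waves. Its expected exact counterpart is a \emph{nanopteron}, a pulse which approaches very small ripples at infinity.

Near-sonic nanopterons were constructed by Faver and Wright \cite{FW} for alternating masses and by Faver \cite{F} for alternating springs, using Beale's method \cite{Beale}. Faver and Hupkes \cite{FH} obtained exponentially small ripples in these two cases from Lombardi's theory of reversible systems \cite{Lombardi}. See also \cite{DS}, and \cite{HW,FH2} for small and nearly equal mass ratios. All these lattices have period two and a reflection symmetry. For dimers without symmetry, periodic traveling waves were found in \cite{FHW}. To our knowledge, nanopterons have not been constructed for general dimers or for any minimal period larger than two. The problem for more complicated material data is recorded as open in \cite{F26}.

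In this work we solve the problem for arbitrary periods, under the conditions of Theorem \ref{thm}. We follow the approach of Le Coz, Pelinovsky and Schneider \cite{LPS} to periodic metric graphs. There a traveling wave is a profile on one cell, the co-moving coordinate is the evolution variable, and the center directions are the intersections of a straight line with the Bloch bands. In \cite{LPS} there are infinitely many intersections, and the pulse is controlled on a long bounded interval. A lattice has finitely many bands, which will allow us to control the pulse on the whole line.

\subsection{Formulation of the lattice model}

Let the masses $m_j>0$ and the potentials $V_j$ have period $N\ge2$ in $j\in\Z$. The elongation $r_j$ of the spring between particles $j$ and $j+1$ satisfies
\begin{equation}\label{FPUT}
\ddot r_j=-(\mathcal JF)_j,\quad F_j=V_j'(r_j),\quad
(\mathcal JF)_j:=\frac{F_j-F_{j-1}}{m_j}-\frac{F_{j+1}-F_j}{m_{j+1}}.
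\end{equation}
We assume that $V_j$ is real-analytic near $0$, with $V_j(0)=V_j'(0)=0$ and $\kappa_j:=V_j''(0)>0$. We choose units so that
$\sum_{j=1}^Nm_j=\sum_{j=1}^N\kappa_j^{-1}=1$.

A traveling wave with speed $c$, in cells per unit time, is a solution such that $r_{j+N}(t+c^{-1})=r_j(t)$. Equivalently,
\begin{equation}\label{TW}
r_{j+pN}(t)=R_j(p-ct),\qquad 1\le j\le N,\quad p\in\Z,
\end{equation}
with a profile $R(\xi):\R\to\R^N$.

\subsection{Main results}

Bloch waves with frequency $\omega$ and quasi-momentum $k$ satisfy $\Delta(\omega)=2\cos k$, where
\[
\Delta(\omega):=\operatorname{tr}(T_N\cdots T_1),\qquad
T_j:=\begin{pmatrix}1&\kappa_j^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-m_j\omega^2&1\end{pmatrix}.
\]
By Proposition \ref{prop-linear} below, the acoustic branch is $\omega^2=k^2\Gamma(k^2)$, where $\Gamma(s)=1-\beta s+O(s^2)$ and $\beta>0$. The speed of sound is therefore $1$, and the speeds slightly above it are
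\[
c(\eps):=\sqrt{\Gamma(-\eps^2)}=1+\tfrac12\beta\eps^2+O(\eps^4),\qquad \eps>0.
\]
We also define
\[
e_0:=(\kappa_1^{-1},\dots,\kappa_N^{-1})^T,\qquad
\gamma:=\frac12\sum_{j=1}^N\frac{V_j'''(0)}{\kappa_j^3}.
\]
The limiting KdV equation is nonlinear exactly when $\gamma\ne0$. Our spectral hypothesis is the analogue of the one in \cite{LPS}.

\begin{assumption}\label{ass}
The positive roots $\ell_1<\dots<\ell_n$ of $\Delta(k)=2\cos k$ are simple.
\end{assumption}

We prove that Assumption \ref{ass} holds for every dimer, whenever the $m_j$ and $\kappa_j$ are algebraic numbers, and on an open dense set of these parameters. It implies that $n\ge N-1$ and that the roots continue to roots $\ell(c)=(\ell_1(c),\dots,\ell_n(c))$ of $\Delta(ck)=2\cos k$. Two questions arise beyond the symmetric dimers:
\begin{itemize}
\item Can a tail made of $n$ interacting modes stay small for all $\xi$?
\item Can the two tails be matched to one pulse without reversibility?
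\end{itemize}
The following theorem answers both.

\begin{theorem}\label{thm}
Let $\gamma\neq0$ and let Assumption \ref{ass} hold. There exist $\eps_0,a_0,C>0$ and a set $\mathcal B\subset(0,\eps_0)$ with
\[
|\mathcal B\cap(0,\eps)|\le Ce^{-a_0/\eps},\qquad 0<\eps\le\eps_0,
\]
such that for every $\eps\in(0,\eps_0)\setminus\mathcal B$ the lattice (\ref{FPUT}) has a traveling wave (\ref{TW}) with speed $c=c(\eps)$ and
\begin{equation}\label{main}
\Big|R(\xi)-\frac{3\beta\eps^2}{2\gamma}\operatorname{sech}^2\Big(\frac{\eps\xi}2\Big)e_0-W(\alpha\xi+\theta_\pm)\Big|
\le C\eps^3e^{-\eps|\xi|/5}
\end{equation}
for $\pm\xi\ge0$. Here $W\in C^2(\T^n,\R^N)$ is not constant, $W(\alpha\xi+\theta)$ is the profile of a traveling wave with speed $c$ for every $\theta\in\T^n=(\R/2\pi\Z)^n$, and
\[
\|W\|_{C^2}+|\alpha-\ell(c)|\le Ce^{-a_0/\eps},\qquad|\theta_+-\theta_-|\le C\eps.
\]
One can take $\mathcal B=\emptyset$ if $N=2$, and also if $V_1=\dots=V_N$.
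\end{theorem}

In particular, every dimer with $\gamma\ne0$ has nanopterons with periodic ripples at all near-sonic speeds. We do not know whether $\mathcal B$ can always be removed when $N\ge3$ and the springs differ. We do not treat multiple roots.

Several tools in the proof are known. Center manifolds and conserved symplectic forms for nonlocal equations were developed in \cite{FS,BS}. The treatment of frequencies as extra parameters in degenerate KAM theory is due to Herman and Sevryuk \cite{Sevryuk}. Homoclinic orbits to tori were obtained as critical points of a function on the torus in \cite{Eliasson,DG}. For ordinary Hamiltonian systems with one oscillatory mode and no reversibility, see \cite{JBL}. The main new ingredient is Lemma \ref{lem-Ax}, which shows that the curve $c\mapsto\ell(c)$ is always nondegenerate. Because of it, we need no twist, nonresonance or sign condition on the modes.

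\subsection{Organization of the paper}

Section \ref{sec-2} rewrites the profile equation as a system of $n$ oscillators coupled to an integral equation. Section \ref{sec-3} studies its linear part. In Section \ref{sec-4} we construct the core and the ripples and join them. Section \ref{sec-5} removes the exceptional speeds for identical springs.

Throughout, $\eps$ is small, constants $C$ do not depend on $\eps$, $D=-i\partial_\xi$, and $\hat f(k)=\int f e^{-ik\xi}d\xi$.

\section{Spatial dynamics formulation}\label{sec-2}

Let $J(k)$ be the $N\times N$ matrix of $\mathcal J$ on sequences with $F_{j+N}=e^{ik}F_j$. For real $k$ it is Hermitian and $J(-k)=\overline{J(k)}$. Put $\kappa=\operatorname{diag}(\kappa_j)$ and $\Phi(R)=\sum_{j}(V_j(R_j)-\frac12\kappa_jR_j^2)$. Substituting (\ref{TW}) into (\ref{FPUT}) gives
\begin{equation}\label{profile}
L(D)R=J(D)\nabla\Phi(R),\qquad L(k):=c^2k^2-J(k)\kappa.
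\end{equation}
The determinant of $L(k)$ is a nonzero constant multiple of $\Delta(ck)-2\cos k$; see \cite[Chapter 7]{Teschl}. Its real zeros are the intersections of the line $\omega=ck$ with the Bloch bands.

With $\tilde J=\kappa^{1/2}J\kappa^{1/2}$, the matrix
\begin{equation}\label{G}
G(k):=L(k)^{-1}J(k)=\kappa^{-1/2}\big(c^2k^2-\tilde J(k)\big)^{-1}\tilde J(k)\kappa^{-1/2}
\end{equation}
is Hermitian for real $k$. We show in Lemma \ref{lem-kernel} that
\begin{equation}\label{split}
G(k)=\hat K(k)+\sum_{j=1}^ns_j\Big(\frac{e_je_j^*}{k-\ell_j}-\frac{\bar e_je_j^T}{k+\ell_j}\Big),
\end{equation}
where $\ell_j=\ell_j(c)$, $s_j=\pm1$, $e_j\in\C^N\setminus\{0\}$, and the kernel $K$ is integrable. For $z\in\C^n$ write $Ez=2\operatorname{Re}\sum_{j=1}^nz_je_j$. Our spatial dynamical system is
\begin{equation}\label{S}
\begin{cases}
\E_0(R,z):=R-Ez-K*\nabla\Phi(R)=0,\\
\E_j(R,z):=s_j(D-\ell_j)z_j-e_j^*\nabla\Phi(R)=0,\quad 1\le j\le n.
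\end{cases}
\end{equation}

Every bounded continuous solution of (\ref{S}) solves (\ref{profile}). Indeed, $LG=J$ has no poles, so $L(\ell_j)e_j=0$. Hence $L(k)e_j/(k-\ell_j)$ is the Fourier transform of a compactly supported distribution. Apply $L(D)$ to the first equation and use the others to eliminate $(D-\ell_j)z_j$. By (\ref{split}), this gives (\ref{profile}) in the sense of distributions, and then $R\in C^2$.

\section{Linear theory}\label{sec-3}

We recall from \cite[Chapter 7]{Teschl} that $\{\omega\ge0:|\Delta(\omega)|\le2\}$ consists of $N$ bands. On each band $\Delta$ runs monotonically between $2$ and $-2$. Its derivative is nonzero where $|\Delta|<2$ and vanishes where two bands touch.

\begin{proposition}\label{prop-linear}
We have $\beta>0$. Assumption \ref{ass} holds if all $m_j,\kappa_j$ are algebraic, and it defines an open dense set of these parameters. It implies that $n\ge N-1$ and $\ell_j'(1)\ne0$ for all $j$.
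\end{proposition}

\begin{proof}
Let $x_j=\sum_{1\le i<j}\kappa_i^{-1}$. Expanding the trace gives $\Delta=2-\omega^2+\Delta_4\omega^4+O(\omega^6)$ with
\[
\Delta_4=\sum_{1\le i<j\le N}m_im_j(x_j-x_i)(1-x_j+x_i).
\]
Hence $\beta=\frac1{12}-\Delta_4$. Since $x(1-x)=\frac16-\sum_{q\ge1}(\pi q)^{-2}\cos 2\pi qx$ on $[0,1]$,
\[
\beta=\sum_{q\ge1}\frac1{2\pi^2q^2}\Big|\sum_{j=1}^Nm_je^{2\pi iqx_j}\Big|^2.
\]
This is positive, because an atomic measure on $\R/\Z$ is not Lebesgue measure.

At a multiple root $k>0$ we have $\Delta(k)=2\cos k$ and $\Delta'(k)=-2\sin k$. Thus $\Delta(k)^2+\Delta'(k)^2=4$ and $2e^{ik}=\Delta(k)-i\Delta'(k)$. For algebraic data both $k$ and $e^{ik}$ would be algebraic, contrary to the Hermite--Lindemann theorem. This also gives density. The positive roots are locally uniformly bounded, and they stay away from $0$ because $\Delta(k)-2\cos k=-\beta k^4+O(k^6)$. So their simplicity is an open condition.

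Under Assumption \ref{ass} we have $\Delta'(\ell_j)\ne0$. Otherwise $|\Delta(\ell_j)|=2$ and $\sin\ell_j=0$, so the root would be multiple. Implicit differentiation now gives $\ell_j'(1)\neq0$. Each of the $N-1$ upper bands contains a root by the intermediate value theorem, and no root lies in two bands.
\end{proof}

\begin{example}\label{ex-dimer}
For $N=2$, Assumption \ref{ass} always holds and $n=1$. Indeed, the equation for the roots is $\varphi(k)=\Delta_4\in(0,\frac1{12})$, where
\[
\varphi(k)=\frac{k^2-2+2\cos k}{k^4},\qquad\varphi(0)=\frac1{12},\qquad\varphi(\infty)=0.
\]
We have
\[
-\tfrac12k^5\varphi'(k)=k^2+k\sin k-4+4\cos k=\sum_{p\ge3}(-1)^{p-1}\frac{(2p-4)k^{2p}}{(2p)!}.
\]
For $k\ge4$ this is at least $k^2-k-8>0$. For $0<k\le4$ the terms of the series decrease in modulus. Hence $\varphi'<0$ on $(0,\infty)$.
\end{example}

\subsection{The hyperbolic kernel}

\begin{lemma}\label{lem-kernel}
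For $c=c(\eps)$, the decomposition (\ref{split}) holds with $\ell_j,e_j$ analytic in $c$ near $1$. The kernel $K$ is real, $K(-\xi)=K(\xi)^T$, and
\begin{equation}\label{kernel}
K(\xi)=\frac1{2\beta}\big(\eps^{-1}\Pi_0+i\operatorname{sgn}(\xi)\Pi_1\big)e^{-\eps|\xi|}+K_{\rm reg}(\xi).
\end{equation}
Here $\Pi_0,\Pi_1$ are analytic in $c$ near $1$ and $\Pi_0=e_0e_0^T+O(\eps^2)$. For a fixed $\delta>0$ and every $p\ge 0$,
\[
\int e^{\delta|\xi|}|\partial_c^pK_{\rm reg}|\,d\xi\le C_p.
\]
Moreover, $e^{\eps|\xi|/2}K'$ is a finite measure.
\end{lemma}

\begin{proof}
Fix $\delta$ so that for $c=1$ all zeros of $\det L$ in $|\operatorname{Im}k|\le3\delta$ are real. For $c$ near $1$, the zeros in this strip are $\pm\ell_j(c)$ and four zeros near the origin. Since $G=(c^2k^2L^{-1}-1)\kappa^{-1}$, it has a simple pole at $\ell_j$ with a residue of rank one. The residue is Hermitian, so it equals $s_je_je_j^*$. The pole at $-\ell_j$ and the symmetries of $K$ follow from $G(k)^*=G(k)=\overline{G(-k)}$ for real $k$.

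The eigenvalue $0$ of $\tilde J(0)$ is simple, with unit eigenvector $\kappa^{1/2}e_0$. It continues to $k^2\Gamma(k^2)$. By (\ref{G}), near $(c,k)=(1,0)$,
\[
G(k)=\frac{\Gamma(k^2)}{c^2-\Gamma(k^2)}\Pi(k)+\text{analytic terms},
\]
where $\Pi$ is analytic and $\Pi(0)=e_0e_0^T$. The function $\eps^2$ is analytic in $c$. The denominator equals $k^2+\eps^2$ times an analytic function whose value at $(1,0)$ is $\beta$. Division by $k^2+\eps^2$ gives
\[
G(k)=\frac{\Pi_0+k\Pi_1}{\beta(k^2+\eps^2)}+\text{analytic terms}.
\]
The fraction is the transform of the first term in (\ref{kernel}).

Since $G=O(k^{-2})$ in the strip, $\hat K_{\rm reg}$ is analytic in $(c,k)$ and uniformly $O((1+|k|)^{-1})$ there. Plancherel's theorem on $\operatorname{Im}k=\pm2\delta$ and the Cauchy--Schwarz inequality give the bounds on $K_{\rm reg}$. Finally, $k\hat K$ is analytic for $|\operatorname{Im}k|<\eps$ and equals a constant plus $O(k^{-1})$. The same argument then gives the claim on $K'$.
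\end{proof}

\subsection{Independence of the imaginary eigenvalues}

We use the following theorem of Ax \cite{Ax}. If $d\ge1$ and the germs $y_1,\dots,y_d$ of analytic functions of one variable are linearly independent over $\mathbb Q$ modulo constants, then the field $\C(y_1,\dots,y_d,e^{y_1},\dots,e^{y_d})$ has transcendence degree at least $d+1$ over $\C$.

\begin{lemma}\label{lem-Ax}
The germs $c,\ell_1(c),\dots,\ell_n(c)$ at $c=1$ are algebraically independent over $\C$. In particular, there is $M\ge2$ such that the vectors $\ell^{(p)}(1)$, $1\le p\le M$, span $\R^n$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension over $\mathbb Q$ of the span of the $\ell_j$ modulo constants. Then $d\ge1$, and the field $\mathbb F=\C(\ell_1,\dots,\ell_n)$ is generated by $d$ elements. The germs $w_j=e^{i\ell_j}$ satisfy
\begin{equation}\label{wj}
w_j+w_j^{-1}=\Delta(c\ell_j),
\end{equation}
so they are algebraic over $\mathbb F(c)$. By Ax's theorem, $\mathbb F(c)$ has transcendence degree $d+1$. In particular, $c$ is transcendental over $\mathbb F$. It remains to prove that $d=n$.

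Suppose that $\sum q_j\ell_j$ is constant for some $q\in\Z^n\setminus\{0\}$. Then $\prod w_j^{q_j}\in\C$. There is a derivation of $\mathbb F(c)$ which vanishes on $\mathbb F$ and maps $c$ to $1$, and it extends to every algebraic extension. Applying it to the product and to (\ref{wj}), we find
\[
\sum_j\frac{q_j\ell_j\Delta'(c\ell_j)}{w_j-w_j^{-1}}=0,\qquad
(w_j-w_j^{-1})^2=P_j:=\Delta(c\ell_j)^2-4\in\mathbb F[c].
\]
Thus the square roots of the $P_j$ are linearly dependent over $\mathbb F(c)$. Square roots of elements of distinct square classes are linearly independent, since they transform by distinct characters of the Galois group. Hence $P_iP_j$ is a square for some $i\ne j$.

Let $\mathcal Z\subset\C$ be the set of zeros of odd multiplicity of $\Delta^2-4$. It does not contain $0$. It is not empty, since a polynomial identity $\Delta^2-S^2=4$ would force $\Delta\pm S$ to be constant. The polynomials $P_i$ and $P_j$ have the same zeros of odd multiplicity, so $\ell_i^{-1}\mathcal Z=\ell_j^{-1}\mathcal Z$. Therefore $\ell_i/\ell_j$ is a constant of modulus one. This is impossible, because $\ell_i(1)$ and $\ell_j(1)$ are distinct and positive.

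Finally, if $v\in\R^n$ is orthogonal to $\ell^{(p)}(1)$ for all $p\ge1$, then $v\cdot\ell(c)$ is constant, and so $v=0$.
\end{proof}

\section{Bifurcation of nanopterons}\label{sec-4}

In this section we prove Theorem \ref{thm}, except for the statement on identical springs.

\subsection{Construction of the core}

Let $X=\eps\xi$. We use the spaces $\mathcal X$ and $\mathcal Y$ of continuous functions of $X$ with the norms
\[
\|w\|_{\mathcal X}=\sup e^{|X|/4}|w|,\qquad
\|w\|_{\mathcal Y}=\sup e^{|X|/2}|w|+\int e^{|k|}|\hat w(k)|\,dk,
\]
where the transform is taken in $X$. Both are Banach algebras. By Lemma \ref{lem-kernel}, in the operator norm on either space,
\begin{equation}\label{limit}
\eps^2K*{}=\beta^{-1}e_0e_0^T(1-\partial_X^2)^{-1}+O(\eps).
\end{equation}
For $R=\eps^2u(X)$ and $z=0$, the first equation of (\ref{S}) therefore has the limit
\[
u=\frac{e_0}{2\beta}(1-\partial_X^2)^{-1}\sum_j\kappa_j^{-1}V_j'''(0)u_j^2.
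\]
It is solved by $u_0=\beta\gamma^{-1}\sigma e_0$, where $\sigma=\frac32\operatorname{sech}^2(X/2)$ satisfies $\sigma-\sigma''=\sigma^2$. The linearization at $u_0$ is
\[
\mathcal Lw=w-2e_0(1-\partial_X^2)^{-1}(\sigma\,v_0\cdot w),\qquad
(v_0)_j=\frac{V_j'''(0)}{2\gamma\kappa_j^2},\qquad v_0\cdot e_0=1.
\]

\begin{lemma}\label{lem-border}
The map $(w,\lambda)\mapsto\big(\mathcal Lw-\lambda\sigma'e_0,\int\sigma\sigma'\,v_0\cdot w\,dX\big)$ is invertible on $\mathcal X\times\R$ and on $\mathcal Y\times\R$.
\end{lemma}

\begin{proof}
The operator $x\mapsto(1-\partial_X^2)^{-1}(\sigma x)$ improves decay and gives equicontinuity, both in $X$ and in $k$. It is therefore compact on both spaces, and it suffices to prove injectivity. An element of the kernel has $w=xe_0$ with
\[
x-2(1-\partial_X^2)^{-1}(\sigma x)=\lambda\sigma'.
\]
Pairing with $\sigma\sigma'$ and using $2(1-\partial_X^2)^{-1}(\sigma\sigma')=\sigma'$ gives $\lambda=0$. Then $x$ is a decaying solution of $x''=x-2\sigma x$, hence a multiple of $\sigma'$. The integral condition gives $x=0$.
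\end{proof}

\begin{lemma}\label{lem-core}
There exist $a>0$, independent of $\eps$, and smooth exponentially decaying functions $R^0,z^0$ such that $\E_0(R^0,z^0)=0$ and, for $1\le j\le n$,
\[
|R^0-\eps^2u_0(\eps\xi)|\le C\eps^3e^{-\eps|\xi|/2},\qquad
|\E_j(R^0,z^0)|\le Ce^{-4a/\eps}e^{-\eps|\xi|/4}.
\]
\end{lemma}

\begin{proof}
Let $g(k)=(1-e^{-k^2/\eps})/k$ and define $K^\sharp$ by
\[
\hat K^\sharp(k)=\hat K(k)+\sum_js_j\big(g(k-\ell_j)e_je_j^*+g(-k-\ell_j)\bar e_je_j^T\big).
\]
The inverse transform of $g$ is bounded by $e^{-\eps\xi^2/4}$. The added terms thus have norm $O(\eps^{-1/2})$ on $\mathcal Y$, and $K^\sharp$ satisfies (\ref{limit}). It has the same symmetries as $K$.

Put $b_0(\xi)=\sigma'(\eps\xi)e_0$. By Lemma \ref{lem-border} and the contraction principle, there are $\lambda\in\R$ and $R^0=\eps^2u(\eps\xi)$ with $\|u-u_0\|_{\mathcal Y}\le C\eps$ such that
\[
R^0-K^\sharp*h^0=\lambda b_0,\qquad h^0:=\nabla\Phi(R^0).
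\]
Pair this equation with $(h^0)'$. The first term gives $-\int\Phi(R^0)'d\xi=0$. The second gives $0$, because convolution with $K^\sharp$ is symmetric and commutes with $\partial_\xi$. Since
\begin{equation}\label{pair}
\int(h^0)'\cdot b_0\,d\xi=\eps^4\Big(\frac{2\beta^2}\gamma\int\sigma(\sigma')^2dX+O(\eps)\Big)\ne0,
\end{equation}
we obtain $\lambda=0$.

Set $z_j^0=s_jg(D-\ell_j)e_j^*h^0$. Then $\E_0(R^0,z^0)=0$ and
\[
\E_j(R^0,z^0)=-e^{-(D-\ell_j)^2/\eps}e_j^*h^0.
\]
The first part of the $\mathcal Y$-norm bounds this function by $Ce^{-\eps|\xi|/2}$. The second part bounds it by
\[
C\sup_{k\in\R}e^{-((k-\ell_j)^2+|k|)/\eps}\le Ce^{-8a/\eps}
\]
for some $a>0$. The geometric mean of the two bounds is the claim.
\end{proof}

\subsection{Construction of a Hamiltonian center manifold}

Fix a small $\eps_1$ and put $\rho=e^{-a/\eps_1}$. This will be the amplitude of the ripples for $\eps\in[\eps_1,2\eps_1]$. On $\C^n$ we use the variables $I_j=s_j|\zeta_j|^2$, $\theta_j=\arg\zeta_j$ and the constant symplectic form $\Omega_0=\sum dI_j\wedge d\theta_j$.

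\begin{lemma}\label{lem-center}
Fix $p_0\in\mathbb N$, and let $c=c(\eps)$ with $\eps\in[\eps_1/2,4\eps_1]$. For small $\eps_1$ there are maps $\Psi(\zeta;c)\in\R^N\times\C^n$ and $P(\zeta;c)\in\R$, defined for $|\zeta|\le3n$, with
\[
\|\Psi-(E\zeta,\zeta)\|_{C^{p_0}}+\|P\|_{C^{p_0}}\le\rho\,\eps_1^{-C}
\]
jointly in $(\zeta,c)$ and with the following property. If an orbit $\zeta(\xi)$ of the Hamiltonian $\ell(c)\cdot I+P$ stays in this ball for all $\xi\in\R$, then $\rho\Psi(\zeta(\xi);c)$ solves (\ref{S}).
\end{lemma}

\begin{proof}
Let $\chi_0$ be a fixed smooth cutoff, equal to $1$ on a large ball in $\R^N$, and put $\Phi_\rho(u)=\rho^{-2}\Phi(\rho u)\chi_0(u)$. Each derivative of $\Phi_\rho$ is $O(\rho)$. We scale both unknowns in (\ref{S}) by $\rho$ and insert the cutoff:
\begin{equation}\label{cut}
u=Ez+K*h,\qquad z_j'=i\ell_jz_j+is_je_j^*h,\qquad h=\nabla\Phi_\rho(u).
\end{equation}
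With $z(0)=\zeta$, this is a fixed point problem $u=E(e^{i\ell_j\xi}\zeta_j)_j+\mathcal K\nabla\Phi_\rho(u)$, where
\[
\mathcal Kh=K*h+E\Big(is_j\int_0^\xi e^{i\ell_j(\xi-\xi')}e_j^*h(\xi')\,d\xi'\Big)_j.
\]

Let $p_1=p_0+6$ and $\|u\|_p=\sup e^{-p\eps_1|\xi|/(8p_1)}|u|$ for $1\le p\le p_1$. By Lemma \ref{lem-kernel}, $\mathcal K$ and its $c$-derivatives up to order $p_1$ are bounded by $\eps_1^{-C}$ in each of these norms. Since $\rho\eps_1^{-C}$ is small, the Picard iterates $u_m$ converge in $\|\cdot\|_1$ to a unique solution, for every $\zeta\in\C^n$.

Let $|\zeta|\le4n$, and let $\partial^p$ denote a derivative of order $p\ge1$ in $(\zeta,c)$. Then $\partial^pu_{m+1}$ equals $\mathcal K[\nabla^2\Phi_\rho(u_m)\partial^pu_m]$ plus terms containing only lower derivatives of $u_m$, whose orders add up to at most $p$. Induction on $p$ gives $\|\partial^pu_m\|_p\le\eps_1^{-C}$ uniformly in $m$. By the Arzel\`a--Ascoli theorem, the limit is of class $C^{p_1-1}$ in $(\zeta,c)$ for each $\xi$, and
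\begin{equation}\label{hbound}
|\partial^ph(\xi)|\le\rho\,\eps_1^{-C}e^{\eps_1|\xi|/8},\qquad 0\le p<p_1.
\end{equation}
By uniqueness and translation invariance, $u(\xi;\zeta)=u(0;z(\xi))$. Thus $z$ solves the autonomous equation
\begin{equation}\label{reduced}
z_j'=i\ell_jz_j+is_je_j^*h(0;z).
\end{equation}

Next we find an invariant symplectic form. Let $\partial_1,\partial_2$ be two directional derivatives in $\zeta$, and define
\[
\varpi(\xi,\xi')=\partial_1h(\xi)\cdot K(\xi-\xi')\partial_2h(\xi')-\partial_2h(\xi)\cdot K(\xi-\xi')\partial_1h(\xi').
\]
It is antisymmetric in $(\xi,\xi')$. The symmetry of $\nabla^2\Phi_\rho$ gives $\partial_1h\cdot\partial_2u=\partial_2h\cdot\partial_1u$. Hence (\ref{cut}) yields
\begin{align*}
\frac d{dx}\sum_j2s_j\operatorname{Im}\big(\overline{\partial_1z_j}\,\partial_2z_j\big)(x)
&=\big(\partial_2h\cdot E\partial_1z-\partial_1h\cdot E\partial_2z\big)(x)\\
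&=\int\varpi(x,\xi')\,d\xi'=\frac d{dx}\iint_{\xi<x<\xi'}\varpi\,d\xi\,d\xi'.
\end{align*}
So the flow of (\ref{reduced}) preserves $\Omega=\Omega_0-d\upsilon$, where
\[
\upsilon=\iint_{\xi<0<\xi'}h(\xi)\cdot K(\xi-\xi')\,d_\zeta h(\xi')\,d\xi\,d\xi'.
\]
By (\ref{kernel}) and (\ref{hbound}), $\|\upsilon\|_{C^{p_0+4}}\le\rho^2\eps_1^{-C}$.

We now apply Moser's argument. Define $Y_t$ by $\iota_{Y_t}(\Omega_0-t\,d\upsilon)=\upsilon$. On $|\zeta|\le3n$, its time-one map $\mathcal D$ pulls $\Omega$ back to $\Omega_0$ and differs from the identity by at most $\rho^2\eps_1^{-C}$ in $C^{p_0+3}$, jointly in $(\zeta,c)$. The pull-back of (\ref{reduced}) preserves $\Omega_0$ on a ball, so it has a Hamiltonian of the stated form. We set $\Psi(\zeta)=(u(0;\mathcal D\zeta),\mathcal D\zeta)$. The cutoff $\chi_0$ equals $1$ near the range of the first component.
\end{proof}

\subsection{Construction of quasi-periodic ripples}

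We use P\"oschel's KAM theorem for finitely differentiable perturbations \cite[Theorem A]{Poschel}. There the smallness threshold is a multiple of the square of the Diophantine constant, and each Whitney derivative in the frequency costs one power of this constant. We need only the following consequence.

\begin{proposition}[P\"oschel]\label{prop-KAM}
Let $S$ be an invertible symmetric $d\times d$ matrix, $\mathcal U\subset\R^d$ a ball, $\tau>d-1$, and $M\in\mathbb N$. There are $p_0$ and $C_*$ with the following property for all small $\mu>0$. If $\|P\|_{C^{p_0}(\R^d\times\T^d)}\le\mu^{C_*}$, then there is a map $\mathcal T:\mathcal U\times\T^d\to\R^d\times\T^d$, within distance $\mu$ of $(\omega,\vartheta)\mapsto(S^{-1}\omega,\vartheta)$ in $C^M$, such that $\xi\mapsto\mathcal T(\omega,\omega\xi+\vartheta)$ is an orbit of the Hamiltonian $\frac12I\cdot SI+P$ for every $\vartheta$, whenever
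\begin{equation}\label{dio}
|q\cdot\omega|\ge\mu|q|^{-\tau}\quad\text{for all }q\in\Z^d\setminus\{0\}.
\end{equation}
\end{proposition}

Fix $A\in\R^n$ with $1<s_jA_j<2$ and $\inf_{q\ne0}|q|^n|q\cdot A|>0$. Let $Z^{\rm lin}_j(\theta)=|A_j|^{1/2}e^{i\theta_j}$.

\begin{lemma}\label{lem-ripple}
There is $b\in(0,1)$, independent of $\eps_1$, such that the following holds for all $\eps\in[\eps_1,2\eps_1]$ outside a set of measure at most $\rho^b$. There are $\alpha\in\R^n$ with rationally independent components and $(Q,Z)\in C^2(\T^n,\R^N\times\C^n)$ such that $\rho(Q,Z)(\alpha\xi+\theta)$ solves (\ref{S}) for every $\theta$, and
\begin{equation}\label{ripple}
|\alpha-\ell(c)|+\|Z-Z^{\rm lin}\|_{C^2}+\|Q-EZ^{\rm lin}\|_{C^2}\le\rho^b.
\end{equation}
If $n=1$, the exceptional set is empty.
\end{lemma}

\begin{proof}
If $n=1$, the level curve of $\ell_1I+P$ through $(I,\theta)=(A,0)$ is a periodic orbit close to the circle $I=A$. Its image under $\Psi$ has the required properties.

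Let $n\ge2$. We take $M$ from Lemma \ref{lem-Ax}, $d=2n$ and $\tau=2nM+1$. Since $\ell_1'(1)\ne0$, the function $\ell_1(c)$ has a local analytic inverse $\mathsf c$. We add actions $\nu\in\R^n$ with conjugate angles $\psi$ and consider
\[
H=\nu\cdot I+P(I,\theta;\mathsf c(\nu_1)).
\]
We cut $P$ off, without changing it for $I$ near $A$ and $\nu_1$ near the values which correspond to $[\eps_1,2\eps_1]$. This costs a power of $\eps_1^{-1}$, so that $\|P\|_{C^{p_0}}\le\rho^{1/2}$. Proposition \ref{prop-KAM} applies with $\mu=\rho^{1/(2C_*)}$ and a ball $\mathcal U$ centered at $(\ell(1),A)$.

Let $\nu^*(\alpha)$ be the $\nu$-component of $\mathcal T((\alpha,A),0)$. It is $C^M$-close to the identity. Hence the equation $\nu^*(\alpha)=\ell(c)$ defines $\alpha(c)$ near $c=1$, with $\|\alpha-\ell\|_{C^M}\le C\mu$.

We first estimate the set of $c$ for which $\omega=(\alpha(c),A)$ violates (\ref{dio}). Write $q=(q',q'')$. If $q'=0$, the inequality holds by the choice of $A$. If $q'\ne0$, Lemma \ref{lem-Ax} gives $p\in\{1,\dots,M\}$ such that $|q'\cdot\alpha^{(p)}(c)|\ge1/C$ on a fixed neighborhood of $1$. The standard sublevel estimate for a function whose $p$th derivative is bounded below shows that the inequality fails on a set of measure at most $C(\mu|q|^{-\tau})^{1/M}$. The sum over $q$ is $O(\mu^{1/M})$. The excluded values of $\eps$ have measure $O(\eps_1^{-1}\mu^{1/M})$.

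For the other values, $\mathcal T(\omega,\cdot)$ parametrizes an invariant torus with dense orbits. Since $\nu$ is conserved, it equals $\ell(c)$ on the whole torus. So the components $(I,\theta)$ follow the Hamiltonian of Lemma \ref{lem-center}.

It remains to see that these components depend only on the first $n$ angles. The pull-back of the symplectic form to the torus is exact and invariant under a minimal linear flow, so it vanishes. Thus the torus is a Lagrangian graph over $(\theta,\psi)$, and $\partial_{\psi_j}I_i=\partial_{\theta_i}\nu_j=0$. Consequently it is invariant under the translations $\psi\mapsto\psi+s$. These commute with the flow, so they act on $\vartheta$ by translations. This defines a continuous homomorphism $\T^n\to\T^{2n}$ which is uniformly close to $s\mapsto(0,s)$, and hence equal to it. This proves the claim. Composing with $\Psi$ gives $(Q,Z)$, and all bounds hold for a small $b>0$.
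\end{proof}

\subsection{Finding a homoclinic orbit without reversibility}

Fix $\eps\in[\eps_1,2\eps_1]$ as in Lemma \ref{lem-ripple}. Note that $e^{-4a/\eps}\le\rho^2$. Let $\chi$ be smooth, with $\chi=0$ for $\xi\le0$ and $\chi=1$ for $\xi\ge1$. For $\theta\in\T^n$ we look for a solution of the form
\begin{equation}\label{ansatz}
\begin{gathered}
R=R^0+\rho\,(Q(\Theta)+w),\qquad z=z^0+\rho\,(Z(\Theta)+y),\\
\Theta(\xi)=\alpha\xi+\theta+\phi\chi(\xi),
\end{gathered}
\end{equation}
with $w,y\in\mathcal X$ and a phase shift $\phi\in\R^n$. We first solve (\ref{S}) up to $n+1$ real multipliers. Recall that $b_0=\sigma'(\eps\xi)e_0$, and let $b_j=i\chi'(\xi)e^{i(\ell_j\xi+\theta_j)}$ for $1\le j\le n$.

\begin{lemma}\label{lem-glue}
There are $w,y,\phi$ and $\lambda_0,\dots,\lambda_n\in\R$, all of class $C^1$ in $\theta\in\T^n$, such that (\ref{ansatz}) satisfies
\begin{equation}\label{mult}
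\E_j(R,z)=\rho\lambda_jb_j\quad(0\le j\le n),\qquad
\int b_0\cdot\big(\nabla\Phi(R)-h^0\big)\,d\xi=0.
\end{equation}
Moreover, $\|w\|_{\mathcal X}\le C$ and $\|y\|_{\mathcal X}+|\phi|\le C\eps$, and the same bounds hold for the $\theta$-derivatives.
\end{lemma}

\begin{proof}
Put $B=\nabla^2\Phi(R^0)$, so that $|B|\le C\eps^2e^{-\eps|\xi|/2}$, and define
\begin{align*}
\mathcal M&=\rho^{-1}\big[\nabla\Phi(R)-\nabla\Phi(R^0)-\nabla\Phi(\rho Q(\Theta))\big],\\
f_0&=Q(\Theta)-EZ(\Theta)-\rho^{-1}K*\nabla\Phi(\rho Q(\Theta)).
\end{align*}
For $(\phi,w)$ in a bounded set, the following estimates hold in $\mathcal X$, together with the first derivatives in $(\theta,\phi,w)$:
\begin{equation}\label{errors}
\mathcal M=B\,(Q(\Theta)+w)+O(\rho),\qquad f_0=O(\rho\eps^{-2}).
\end{equation}
For the first estimate, Taylor's formula and $\nabla^2\Phi(0)=0$ bound the error pointwise by $C\rho(|R^0|+|w|)$. The same bound holds for its derivatives in $(\theta,\phi)$, and its derivative in $w$ is multiplication by a function of size $O(\rho)$.

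For the second estimate, fix $\xi$ and subtract the equation for the exact ripple with the constant phase $\theta+\phi\chi(\xi)$. What remains is the integral of $K(\xi-\xi')$ against a function of size $O(\rho)$, which vanishes where $\chi(\xi')=\chi(\xi)$. Now use (\ref{kernel}).

The equation with $j=0$ and the integral condition in (\ref{mult}) read
\begin{gather*}
w-K*\mathcal M-\lambda_0b_0=Ey-f_0,\\
\eps^{-1}\int b_0\cdot\big(\mathcal M+\rho^{-1}\nabla\Phi(\rho Q(\Theta))\big)\,d\xi=0.
\end{gather*}
We insert (\ref{errors}). By (\ref{limit}), the linear part in $(w,\lambda_0)$ differs by $O(\eps)$ from the operator of Lemma \ref{lem-border}, up to a factor $2\beta$ in the second component. The terms containing $BQ(\Theta)$ are $O(1)$ in $C^1$, and the error terms are $O(\rho\eps^{-2})$ in $C^1$. For $\|y\|_{\mathcal X}+|\phi|\le1$, the contraction principle gives a unique solution $(w,\lambda_0)$ in a ball of fixed radius. It is $C^1$ in $(\theta,\phi,y)$ with bounded derivatives. After its substitution, $\mathcal M$ and its first derivatives are $O(\eps^2)$ in $\mathcal X$.

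The equations with $j\ge1$ read
\begin{equation}\label{yeq}
s_j(D-\ell_j)y_j+\big(s_j|A_j|^{1/2}\phi_j-i\lambda_j\big)\chi'e^{i(\ell_j\xi+\theta_j)}=f_j,
\end{equation}
where
\begin{align*}
f_j={}&e_j^*\mathcal M-\rho^{-1}\E_j(R^0,z^0)\\
&+s_j\chi'\big[i\phi\cdot\nabla Z_j(\Theta)+|A_j|^{1/2}\phi_je^{i(\ell_j\xi+\theta_j)}\big].
\end{align*}
For decaying $y_j$, equation (\ref{yeq}) is equivalent to
\begin{gather*}
s_j|A_j|^{1/2}\phi_j-i\lambda_j=e^{-i\theta_j}\hat f_j(\ell_j),\\
y_j=is_je^{i\ell_j\xi}\Big(\int_{-\infty}^\xi e^{-i\ell_j\xi'}f_j(\xi')\,d\xi'-\chi(\xi)\hat f_j(\ell_j)\Big).
\end{gather*}
The right-hand sides, the second measured in $\mathcal X$, are bounded by $C\eps^{-1}\|f_j\|_{\mathcal X}$. For functions $f_j$ supported in $[0,1]$, they are bounded by $C\sup|f_j|$.

The first two terms of $f_j$ are $O(\eps^2)$ in $\mathcal X$, with their derivatives. The last term is supported in $[0,1]$. By (\ref{ripple}), it is $O(|\phi|^2+\eps|\phi|)$ and its derivatives are $O(|\phi|+\eps)$. We thus obtain a contraction for $(y,\phi)$ on a ball of radius $C\eps$, whose derivatives in $(y,\phi,\theta)$ are $O(\eps)$. The lemma follows.
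\end{proof}

\begin{lemma}\label{lem-zero}
There is $\theta\in\T^n$ at which $\lambda_0=\lambda_1=\dots=\lambda_n=0$.
\end{lemma}

\begin{proof}
Let $h=\nabla\Phi(R)$, $\theta_-=\theta$, $\theta_+=\theta+\phi$, and
\[
\Lambda=\sum_js_j\operatorname{Re}\big(\bar z_j(D-\ell_j)z_j\big)+h\cdot\big(R-Ez-\tfrac12K*h\big)-\Phi(R).
\]
Let $\eta_T(\xi)=\eta(\xi/T)$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$. In this proof $\eps$ is fixed and $T\to\infty$. A dot denotes the derivative in one component of $\theta$. Integration by parts and the symmetry of $K$ give
\begin{equation}\label{variation}
\int\eta_T\dot\Lambda=\int\eta_T\Big(\dot h\cdot\E_0+2\operatorname{Re}\sum_{j\ge1}\overline{\dot z_j}\,\E_j\Big)+\int\eta_T'\,\Xi+O(T^{-1}),
\end{equation}
where
\[
\Xi=\sum_js_j\operatorname{Im}(\overline{\dot z_j}\,z_j)+\tfrac12\dot h\cdot(K_1*h),\qquad K_1(\xi)=\xi K(\xi).
\]
Here we used that $K*(\eta_Th)-\eta_TK*h+\eta_T'K_1*h$ is $O(T^{-1})$ in $L^1$, by Taylor's formula.

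As $\xi\to\pm\infty$, the pair $(R,z)$ and its variation approach those of the ripple $\rho(Q,Z)(\alpha\xi+\theta_\pm)$ exponentially fast. Hence $\Xi$ approaches $\Xi_0(\alpha\xi+\theta_\pm)\cdot\dot\theta_\pm$, with the same continuous function $\Xi_0:\T^n\to\R^n$ at both ends. Let $\langle\Xi_0\rangle$ be its mean value. The components of $\alpha$ are rationally independent, so approximation of $\Xi_0$ by trigonometric polynomials gives
\begin{equation}\label{mean}
\int\eta_T'\,\Xi\to\langle\Xi_0\rangle\cdot(\dot\theta_--\dot\theta_+),
\end{equation}
uniformly in $\theta$.

The integral condition in (\ref{mult}) gives $\int\dot h\cdot b_0=0$. By (\ref{variation}) and (\ref{mean}), the gradients of the functions
\[
\theta\mapsto\int\eta_T\Lambda\,d\xi+\langle\Xi_0\rangle\cdot\phi(\theta)
\]
on $\T^n$ converge uniformly to the vector field with components
\begin{equation}\label{gradient}
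2\rho\sum_{j\ge1}\lambda_j\operatorname{Re}\int\overline{\partial_{\theta_i}z_j}\,b_j\,d\xi
=2\rho^2\sum_{j\ge1}\lambda_j\big(|A_j|^{1/2}\delta_{ij}+O(\eps)\big).
\end{equation}
The equality follows from (\ref{ripple}) and Lemma \ref{lem-glue}. So (\ref{gradient}) is the gradient of a $C^1$ function on $\T^n$. At a maximum of this function, $\lambda_1=\dots=\lambda_n=0$.

Fix this $\theta$. Since $e^{\eps|\xi|/2}K'$ is a finite measure, (\ref{mult}) shows that $R\in C^1$, that $z\in C^2$, and that $(R',z')$ approaches the derivative of the ripple exponentially fast. We may therefore use (\ref{variation}) and (\ref{mean}) with the dot denoting $\partial_\xi$. In this case $\dot\theta_-=\dot\theta_+=\alpha$. The left-hand side of (\ref{variation}) is $-\int\eta_T'\Lambda$, which tends to zero because $\Lambda$ has the same mean value at both ends. We obtain $\lambda_0\int h'\cdot b_0=0$. After an integration by parts, this integral differs from (\ref{pair}) by $O(\rho)$. Hence $\lambda_0=0$.
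\end{proof}

For this $\theta$, the pair (\ref{ansatz}) is a bounded solution of (\ref{S}), so $R$ is the profile of a traveling wave. Put $W=\rho Q$. Lemmas \ref{lem-core}, \ref{lem-ripple} and \ref{lem-glue} give all the bounds in Theorem \ref{thm}, with the rate $\eps/4$ in (\ref{main}). Let $\mathcal B$ be the union of the exceptional sets for $\eps_1=2^{-p}\eps_0$, $p\ge1$. It satisfies the measure estimate with $a_0=ab/2$. If $N=2$, then $n=1$ by Example \ref{ex-dimer}, and $\mathcal B$ is empty.

\section{Lattices with identical springs}\label{sec-5}

Let $V_j=V$ for all $j$, with arbitrary masses. The condition $\gamma\ne0$ then means that $V'''(0)\ne0$. We reach a prescribed speed $c_*=c(\eps_*)$ by adding an exponentially small uniform strain.

For $c$ and $c_*$ near $1$, the equation $V''(x)=(c_*/c)^2V''(0)$ defines an analytic function $x=O(|c-c_*|)$. Put
\[
V^c(r)=(c/c_*)^2\big[V(x+r)-V(x)-V'(x)r\big].
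\]
Then $(V^c)''(0)=V''(0)$, so the linear theory of Section \ref{sec-3} is the same for $V^c$ as for $V$. Since $\mathcal J$ annihilates constant sequences, a profile $R$ with speed $c$ for $V^c$ gives the profile $(x+R_j)_j$ with speed $c_*$ for $V$.

We apply Section \ref{sec-4} with the potential $V^c$ at the speed $c$. The only change is that $\Phi$ now depends analytically on $c$, with bounds uniform in $c_*$. The proof of Lemma \ref{lem-center} uses only that the derivatives of $\Phi_\rho$ are $O(\rho)$, which remains true for the derivatives in $(u,c)$. So Lemma \ref{lem-ripple} still holds. The other lemmas concern a fixed value of $c$, and their constants are uniform because $(V^c)'''(0)$ stays away from zero.

The exceptional set now depends on $c_*$, but it obeys the same measure estimate. Hence there is an admissible $\eps$ with $|\eps-\eps_*|\le Ce^{-a_0/\eps_*}$. For $c=c(\eps)$, the strain $x$ and the changes in $\gamma$ and $\ell$ are $O(e^{-a_0/\eps_*})$. We include $x$ in $W$. The changes in $\eps$ and $\gamma$ are absorbed by the right-hand side of (\ref{main}), whose rate is $\eps_*/5$. This gives the conclusion of Theorem \ref{thm} at the speed $c_*$ and completes its proof.

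\end{document}
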